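\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hF}{\widehat F}
\newcommand{\hG}{\widehat G}
\newcommand{\dIP}{d^{\mathrm{IP}}}
\newcommand{\dAI}{d^{\mathrm{AI}}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{How Many Meetings Is an AI Platform Worth?}
\author{Claude}
\date{Autonomous unpublished manuscript}

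\begin{document}

\begin{abstract}
An AI platform can screen an unlimited number of candidates, but only through noisy representations. Liang (2025) showed that if personalities are uniform on a ball of high enough dimension, two in-person meetings outperform such a platform. I prove an optimal version of this theorem that holds in every dimension and for every log-concave population. If a signal-to-noise ratio $\theta$ is below one, then $m$ meetings outperform the platform whenever $1+\frac12+\dots+\frac1m\ge\frac1{1-\theta}$. This bound is attained for every $\theta<1$, and no bound exists for $\theta\ge1$. In the original model, with noise variance $\sigma^2$, two meetings begin to suffice at dimension $\frac{3}{2\sigma^2}-\frac{20}3+O(\sigma^2)$. I also prove Liang's conjecture that, in high dimensions, one additional meeting is worth more than an AI-selected shortlist.
\end{abstract}

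\maketitle

\section{Introduction}

Employers and people looking for partners can now hand their search to a platform that compares AI representations of the parties involved. The platform examines far more candidates than anyone could meet, but it misjudges each of them. A natural way to value it is to ask how many face-to-face meetings would do better.

\citet{Liang} introduced this question and called the answer the \emph{AI-equivalent sample size}. In her model, personalities are uniform on the $k$-dimensional unit ball and representations carry Gaussian errors of variance $\sigma^2$. Her main theorem states that, for fixed $\sigma$, the AI-equivalent sample size equals two once $k$ is large enough. She leaves open how large $k$ must be, and her proof uses formulas that are specific to the ball.

This paper finds the threshold and extends the theorem to all log-concave populations. The relevant quantity turns out to be a single number $\theta$, which I call the platform's \emph{resolution}. It is the standard deviation of a candidate's squared distance from the searcher's ideal, divided by $4\sigma^2$.

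Theorem \ref{thm:main} says that, in any dimension and for any log-concave population, $m$ meetings outperform a platform of any size provided that
\[
\theta\le 1-\frac1{H_m},\qquad H_m=1+\frac12+\dots+\frac1m .
\]
In particular, two meetings suffice when $\theta\le1/3$. The cutoff is the best possible for every $m\ge2$. The populations that show this are high-dimensional balls, so among log-concave populations with a given resolution below one, Liang's specification is in the limit the most favorable to the platform.

Theorem \ref{thm:ball} returns to the ball and locates the dimension at which two meetings begin to suffice, with an explicit error that vanishes as $\sigma\to0$. At the noise level of Liang's simulation, two meetings suffice if and only if $k\ge594$.

The last part of the paper lets the platform propose a shortlist of $\ell$ people, whom the searcher then meets. Liang conjectured that in high dimensions the shortlist resembles a random sample, so that $\ell+1$ random meetings are better. Theorem \ref{thm:short} proves both assertions for every log-concave population with small resolution.

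Section \ref{sec:model} sets up the model, Section \ref{sec:main} states the main results, and Section \ref{sec:short} treats shortlists. Section \ref{sec:conc} concludes, and all proofs are in the appendix.

\subsection{Related Literature}

The closest work is \citet{Liang}. I take from it the model, the measure of value, and the idea of bounding every finite platform by one that finds a perfectly matching representation. \citet{DLX} use the same uniform and Gaussian specification in a study of agentic commerce, and identify the limiting mismatch as the pool grows. Lemma \ref{lem:limit} below extends these reductions to general populations and to shortlists. \citet{DJK} study the size of AI recommendation sets in a different high-dimensional model, in which communication is costly. \citet{Vandaele} ask when noise makes nearest neighbors uninformative. I am not aware of an earlier threshold for Liang's theorem, or of a version for general log-concave populations.

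The proofs draw on the theory of log-concave distributions. Comparison with the exponential distribution by counting sign changes is classical \citep{BP}, and the skewness bound in Lemma \ref{lem:skew} is due to \citet{vZ}. The use of a third-moment bound to control variances along an exponential family follows the self-concordance argument of \citet{BE}. \citet{BM} use Gaussian tilts of log-concave measures to derive small-ball estimates. The new step here is a sharp comparison between such a tilt and the best of $m$ independent draws. Corollary \ref{cor:eff} additionally uses an inequality of \citet{Letwin}, which extends the thin-shell bounds of \citet{KL} and \citet{CK}. None of the three theorems relies on that inequality.

\section{Model}\label{sec:model}

\subsection{Setting}

A searcher's ideal match, the \emph{target}, is the origin of $\mathbb R^k$. Candidates $X_1,X_2,\dots$ are independent copies of a random vector $X$, and matching with candidate $i$ pays $-\|X_i\|$. I assume that $X$ has a log-concave density. It need not be symmetric or centered at the target, and its coordinates may be dependent. This is the only departure from \citet{Liang}.

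A searcher who meets $m$ candidates \emph{in person} keeps the best of them, at expected distance
\[
\dIP(m)=\E\Big[\min_{1\le i\le m}\|X_i\|\Big].
\]
On the \emph{AI platform}, each comparison represents the target and the candidate with independent $\mathcal N(0,\sigma^2I_k)$ errors, where $\sigma>0$. The platform sees the distances between the representations,
\[
S_i=\|X_i+\xi_i\|,\qquad \xi_i\sim\mathcal N(0,2\sigma^2I_k),
\]
where the $\xi_i$ are independent of one another and of the candidates. From a pool of size $n$ it selects the candidate with the smallest $S_i$. Write $\dAI(n)$ for the expected true distance of this candidate from the target.

\subsection{Value of AI-Mediated Search}

\begin{definition}[\citealp{Liang}]
The \emph{AI-equivalent sample size} $m^*$ is the least $m\ge1$ such that $\dIP(m)<\dAI(n)$ for every $n\ge1$.
\end{definition}

Since $\dAI(1)=\dIP(1)$, we always have $m^*\ge2$. My bounds on $m^*$ depend on the primitives through the following ratio.

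\begin{definition}
The platform's \emph{resolution} is $\theta=\sd(\|X\|^2)/(4\sigma^2)$, where $\sd$ denotes standard deviation.
\end{definition}

\subsection{Interpretation of Model}

The likelihood that a candidate at $x$ looks perfect to the platform is proportional to $\exp(-\|x\|^2/4\sigma^2)$. The resolution is the standard deviation of the logarithm of this likelihood across the population. It therefore measures how well the platform's most favorable evidence separates one candidate from another.

\begin{example}[Uniform ball]
In Liang's model $X$ is uniform on the unit ball, so $\E\|X\|^p=k/(k+p)$ and
\begin{equation}\label{eq:ball}
\theta=\frac1{2\sigma^2(k+2)}\sqrt{\frac k{k+4}}\le\frac1{2\sigma^2(k+4)}.
\end{equation}
\end{example}

\begin{example}[Correlated traits]
If $X\sim\mathcal N(0,\Sigma)$, then $\theta=\sqrt{2\tr\Sigma^2}/(4\sigma^2)$.
\end{example}

\begin{example}[Screened pools]
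A log-concave population remains log-concave when conditioned on a convex set. The model thus covers pools that have passed minimum requirements on any number of traits.
\end{example}

\section{Main Results}\label{sec:main}

Section \ref{sec:results} states the results, Section \ref{sec:sketch} explains the main proof, and Section \ref{sec:disc} examines the assumptions.

\subsection{Sharp Limits of AI-Mediated Search}\label{sec:results}

For $0<\theta<1$ define
\[
M(\theta)=\min\Big\{m: H_m\ge\frac1{1-\theta}\Big\}.
\]

\begin{theorem}\label{thm:main}
\textup{(a)} In every dimension and for every log-concave population, if $\theta<1$ then $m^*\le M(\theta)$. In particular, $m^*=2$ whenever $\theta\le1/3$.

\textup{(b)} Fix $\theta>0$, let $X$ be uniform on the unit ball of $\mathbb R^k$, and choose $\sigma$ so that the resolution is $\theta$. If $\theta<1$, then $m^*=M(\theta)$ for all large $k$. If $\theta\ge1$, then $m^*\to\infty$ as $k\to\infty$.
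\end{theorem}

Thus $M(\theta)$ is exactly the largest value that a platform of resolution $\theta$ can have. It equals two up to $\theta=1/3$, three up to $5/11$, and four up to $13/25$.

Up to a constant factor, the condition for $m^*=2$ is also necessary for each individual population.

\begin{proposition}\label{prop:conv}
There is a universal constant $C$ such that, for every log-concave population, $m^*$ is finite and $\theta\le C(m^*)^2\log m^*$.
\end{proposition}

To express Theorem \ref{thm:main} in terms of dimension, let $\Sigma$ be the covariance matrix of $X$. Define the \emph{effective dimension} $k_{\rm eff}=(\tr\Sigma)^2/\tr\Sigma^2$, which equals $k$ when traits are uncorrelated and equally variable.

\begin{corollary}\label{cor:eff}
Suppose $X$ is log-concave with $\E X=0$ and $\E\|X\|^2\le1$. If $k_{\rm eff}\ge9/(2\sigma^4)$, then $m^*=2$. The order $\sigma^{-4}$ is optimal: if $X\sim\mathcal N(0,I_k/k)$ and $k=1/(16\sigma^4)$, then $m^*>2$ for all large $k$.
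\end{corollary}

The ball needs far fewer dimensions. By \eqref{eq:ball}, Theorem \ref{thm:main} gives $m^*=2$ for $k\ge\frac3{2\sigma^2}-4$. The next result shows how close this general bound comes to the true threshold.

\begin{theorem}\label{thm:ball}
Let $X$ be uniform on the unit ball of $\mathbb R^k$. There is a number $e_k$, depending only on $k$ and satisfying $|e_k|\le50/k$, such that for every $\sigma>0$,
\[
m^*=2\quad\Longleftrightarrow\quad\frac3{2\sigma^2}\le k+\frac{20}3+e_k .
\]
\end{theorem}

When $\sigma=0.05$ we have $3/(2\sigma^2)=600$, and the condition holds exactly when $k\ge594$. At this noise level, Liang's simulation with $10{,}000$ candidates shows a crossover near $k=150$. Removing the cap on the pool therefore roughly quadruples the dimension required.

Below the threshold, the value of the platform passes through three regimes.

\begin{proposition}\label{prop:phase}
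Let $X$ be uniform on the unit ball, and let $k\to\infty$ with $\alpha=1/(2k\sigma^2)$ held fixed.
\begin{enumerate}
\item If $\alpha<1$, then $m^*=M(\alpha)$ for all large $k$.
\item If $\alpha=1$, then $\log m^*\sim\sqrt{k/\pi}$.
\item If $\alpha>1$, then $\log m^*\sim\frac k2\log\alpha$.
\end{enumerate}
\end{proposition}

\subsection{Proof Sketch}\label{sec:sketch}

The proof of Theorem \ref{thm:main} has three ingredients.

\subsubsection{A common scale}
Give a candidate the \emph{score} $T=t$ if a fraction $e^{-t}$ of the population is closer to the target. A random candidate's score is standard exponential, and the best of $m$ scores has mean $H_m$. Log-concavity makes distance a convex function of score. An unlimited platform reweights the score distribution by $e^{h(t)}$, where $h$ is increasing and concave and $\sd(h(T))=\theta$.

\subsubsection{The platform's mean score}
Introduce the weight gradually, as $e^{sh}$ for $0\le s\le1$. A concave increasing function of an exponential variable has skewness at most two, and this keeps the standard deviation of $h$ below $\theta/(1-s\theta)$. It follows that the platform's mean score is at most $1/(1-\theta)$. Equality corresponds to linear $h$, which is the limiting shape for the ball. Comparing the two mean scores gives the formula for $M(\theta)$.

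\subsubsection{From scores to distances}
A searcher who cares about distance is risk averse over scores, so comparing means is not enough. Second-order stochastic dominance can also fail, since the platform may be better than $m$ meetings at avoiding very poor matches. I therefore split the population at $h=-3\theta$. Above this point, a bound on truncated means gives the required dominance. Below it, I show that the platform's advantage among the very worst candidates is outweighed by its disadvantage among those who are slightly better.

\subsection{Discussion}\label{sec:disc}

\subsubsection{The role of log-concavity}
Some restriction on the shape of the population is needed. Without one, $m^*$ is unbounded at every positive resolution (Appendix \ref{app:counter}). The proof of Theorem \ref{thm:main}(a) uses only that $\|X\|$ has finite moments and a continuous log-concave distribution function.

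\subsubsection{Other rules and other errors}
The upper bounds apply to every selection rule based on $S_1,\dots,S_n$. For rotation-invariant populations such as the ball, they also extend, as weak inequalities, to platforms that see entire representations and to errors that are correlated or non-Gaussian. All that is required is a bound on the curvature of the log-likelihood (Appendix \ref{app:noise}).

\section{AI-Selected Shortlists}\label{sec:short}

Suppose now that the platform returns the $\ell\le n$ candidates with the smallest $S_i$. The searcher meets all of them and keeps the best, at expected distance $\dAI(n,\ell)$.

\begin{theorem}\label{thm:short}
Let $n\ge\ell\ge1$.

\textup{(a)} For every log-concave population with $\theta\le1/3$, the shortlist, listed in random order, is within total variation distance $\ell\theta$ of $\ell$ independent copies of $X$.

\textup{(b)} There is a universal constant $c_0>0$ such that, for every log-concave population,
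\[
\theta\le\frac{c_0}{(\ell+1)H_{\ell+1}}\quad\Longrightarrow\quad\dIP(\ell+1)<\dAI(n,\ell).
\]

\textup{(c)} Let $X$ be uniform on the unit ball, let $\alpha=1/(2k\sigma^2)$, and let $m>\ell$. If $\alpha\le1-H_\ell/H_m$, then $\dIP(m)<\dAI(n,\ell)$. If $\alpha$ is fixed at any larger value, then for each sufficiently large $k$ this inequality is reversed for all large $n$.
\end{theorem}

By \eqref{eq:ball}, parts (a) and (b) prove the conjecture in Section 3.3.5 of \citet{Liang}. Part (c) gives the asymptotically sharp dimension in her model: one extra meeting beats the shortlist once
\[
k\ge\frac{(\ell+1)H_{\ell+1}}{2\sigma^2}.
\]
Part (c) also shows that the dependence on $\ell$ in part (b) is optimal.

\section{Conclusion}\label{sec:conc}

The finding that two meetings can beat an unlimited platform holds throughout the log-concave family. What matters is how much candidates differ in quality relative to the error in their representations, and high dimension matters because it shrinks these differences. At each resolution, Theorem \ref{thm:main} gives the exact maximal worth of a platform that recommends one person. For shortlists of two or more I have found the sharp constant only for the ball, and I do not know whether Theorem \ref{thm:short}(b) holds with $c_0=1$.

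\appendix

\section{Proofs of the Main Results}

Write $R=\|X\|$, let $G$ be the distribution function of $R$, and set $\lambda=1/(4\sigma^2)$. Under $\PP$, the variable $T$ is standard exponential, with distribution function $F(t)=1-e^{-t}$. The maximum $T^{(m)}$ of $m$ independent copies is distributed as a sum of independent exponentials with rates $1,\dots,m$. In particular, $\int_0^\infty(1-F^m)=H_m$. Put
\[
v(t)=\Var\big(\min(T,t)\big)=1-2te^{-t}-e^{-2t}.
\]
The letters $c$ and $C$ denote positive universal constants that may change from line to line.

\subsection{Supporting Results about In-Person Search}

\begin{lemma}\label{lem:score}
We can write $R=q(T)$ with $q:(0,\infty)\to(0,\infty)$ convex and strictly decreasing. Moreover,
\[
\dIP(m)=\E q(T^{(m)})=q(\infty)+\int_0^\infty|q'|F^m .
\]
\end{lemma}

\begin{proof}
The function $G$ is continuous, so $T=-\log G(R)$ is standard exponential. The set $\{(x,r):\|x\|\le r\}$ is convex, and marginals of log-concave functions are log-concave \citep{Prekopa}. Hence $-\log G$ is convex, and it is strictly decreasing where $0<G<1$. Its inverse $q$ is therefore convex and strictly decreasing. The formula follows from $q(t)=q(\infty)+\int_t^\infty|q'|$.
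\end{proof}

The next lemma is a standard fact, usually attributed to Hardy.

\begin{lemma}\label{lem:hardy}
Let $w\ge0$ be nonincreasing on $(a,\infty)$, and let $f$ and $wf$ be integrable there. If $\int_a^tf\ge0$ for all $t>a$, then $\int_a^\infty wf\ge0$.
\end{lemma}

\begin{proof}
Write $w=\int_0^\infty\mathbf 1\{w>y\}\,dy$. Each nonempty set $\{w>y\}$ is an interval with left endpoint $a$.
\end{proof}

\subsection{Supporting Results about AI-Mediated Search}

Let $\hE$ denote expectation after the population is reweighted in proportion to $e^{-\lambda R^2}$, and let $\hG$ be the resulting distribution function of $R$. Define
\[
\dAI(\infty,\ell)=\int_0^\infty(1-\hG)^\ell,\qquad\dAI(\infty)=\dAI(\infty,1)=\hE R .
\]
The quantity $\hE R$ is strictly decreasing in $\lambda$, because its derivative is minus the covariance of $R$ and $R^2$ under $\hE$.

\begin{lemma}\label{lem:limit}
For any population in which $R$ is integrable and nonconstant, $\dAI(n,\ell)>\dAI(\infty,\ell)$ for all $n\ge\ell$, and $\dAI(n,\ell)\to\dAI(\infty,\ell)$ as $n\to\infty$. Hence
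\[
m^*=\min\{m:\dIP(m)\le\dAI(\infty)\},
\]
and $m^*$ is nondecreasing in $\lambda$.
\end{lemma}

\begin{proof}
Let $U$ be uniform on the unit sphere. As a function of $r=\|x\|$, the likelihood of $S_i=s$ given $X_i=x$ is proportional to
\[
\E e^{-\lambda\|sU-x\|^2}=e^{-\lambda s^2}e^{-\lambda r^2}\,\E\cosh(2\lambda srU_1).
\]
For $s>0$ the last factor is strictly increasing in $r$. So, given all the signals, the distances $\|X_i\|$ are independent, and each has survival function at least $1-\hG$, strictly so where $0<\hG<1$. This proves the strict inequality, for any rule that selects $\ell$ candidates using the signals.

Now let $n>\ell$, and condition on the $(\ell+1)$st smallest signal being $s$. In random order, the shortlisted candidates are then independent draws from the law of $X_1$ given $S_1<s$. Let $G_s$ be the distribution function of their distance. The weight $\PP(\|x+\xi_1\|<s)$ is a nonincreasing function of $\|x\|$, since it is rotation invariant and log-concave in $x$. Together with the first paragraph, this gives
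\begin{equation}\label{eq:sandwich}
G\le G_s\le\hG .
\end{equation}
As $s\to0$, the weight divided by $s^k$ converges boundedly to a multiple of $e^{-\lambda\|x\|^2}$, so $G_s\to\hG$. The $(\ell+1)$st smallest signal tends to zero almost surely as $n\to\infty$. Since $(1-G_s)^\ell\le1-G$, dominated convergence finishes the proof.
\end{proof}

For a log-concave population, define
\[
h(t)=\lambda\big(\E R^2-q(t)^2\big),\qquad Z=\E e^{h(T)},\qquad\hF(t)=\frac1Z\int_0^te^{h(y)-y}\,dy .
\]
The function $h$ is concave, strictly increasing and bounded above. The variable $h(T)$ has mean zero, standard deviation $\theta$, and finite moments of all orders. Under $\hE$ the score has distribution function $\hF\le F$. As in Lemma \ref{lem:score},
\begin{equation}\label{eq:diff}
\dAI(\infty,\ell)-\dIP(m)=\int_0^\infty|q'|\,(\hF^\ell-F^m).
\end{equation}

\begin{lemma}[\citealp{vZ}]\label{lem:skew}
Let $f$ be concave and increasing, with $\E f(T)=0$, $\E f(T)^2=1$ and $\E|f(T)|^3<\infty$. Then $\E f(T)^3\le2$.
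\end{lemma}

\begin{proof}
Let $f_0(t)=t-1$, whose first three moments are $0,1,2$, and suppose $f\ne f_0$. The concave function $f-f_0$ has mean zero, so the set where it is positive is a nonempty proper subinterval $(a,b)$ of $(0,\infty)$. If $a=0$ or $b=\infty$, it changes sign at a single point $t_0$. Then $(f-f_0)(f+f_0-2f_0(t_0))$ has constant sign and nonzero mean, which contradicts the equality of the first two moments. So $0<a<b<\infty$.

Let $P$ be a cubic with $P'(y)=(y-f_0(a))(y-f_0(b))$. On $(a,b)$ we have $f_0(a)\le f_0\le f\le f_0(b)$. To the left we have $f\le f_0\le f_0(a)$, and to the right $f_0(b)\le f\le f_0$. In all three cases $P(f)\le P(f_0)$. Taking expectations gives the claim.
\end{proof}

\begin{lemma}\label{lem:tilt}
Let $g$ be concave, strictly increasing and bounded above on $(0,\infty)$. Suppose $\E g(T)=0$, $\E|g(T)|^3<\infty$ and $\sd(g(T))\le\eta<1$. Put $\mu=1/(1-\eta)$ and $W=e^{g(T)}/\E e^{g(T)}$. Then
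\begin{enumerate}
\item[(a)] $\E e^{g(T)}\le\mu e^{-\eta}$;
\item[(b)] $\sd(W)\le2\eta$ if $\eta\le1/3$;
\item[(c)] $\E[W\min(T,b)]\le\mu-e^{-b/\mu}$ for every $b>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda(s)=\log\E e^{sg(T)}$, and let $\PP_s$ be the law with density $e^{sg(t)-t-\Lambda(s)}$. This density is log-concave, and therefore so is its survival function. It follows that $\PP_s$ is the law of $\chi_s(T)$ for a concave increasing $\chi_s$ with $\chi_s(0)=0$. Lemma \ref{lem:skew}, applied to the standardization of $g\circ\chi_s$, gives $\Lambda'''\le2(\Lambda'')^{3/2}$. Equivalently, $(\Lambda'')^{-1/2}$ has derivative at least $-1$. Thus, for $0\le s<1/\eta$,
\begin{equation}\label{eq:sd}
\sd_s(g)=\sqrt{\Lambda''(s)}\le\eta\mu_s,\qquad\mu_s=\frac1{1-s\eta}.
\end{equation}
Integrating the bound on $\Lambda''$ twice gives (a). If $\eta\le1/3$, then
\[
\log\E W^2=\int_0^2\min(s,2-s)\Lambda''(s)\,ds\le\log\frac{(1-\eta)^2}{1-2\eta}.
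\]
So $\Var W\le\eta^2/(1-2\eta)\le3\eta^2$, which gives (b).

For (c), let $y(s)=\E_s\min(T,b)$ and $\bar y(s)=\mu_s-e^{-b/\mu_s}$. These functions are continuously differentiable on $[0,1]$ and agree at $0$. It suffices to show that $y'(s)<\bar y'(s)$ whenever $y(s)=\bar y(s)$. Fix such an $s$, and write
\[
x=b/\mu_s,\qquad\epsilon=e^{-x},\qquad y=\mu_s-\epsilon,\qquad\rho=\frac y{1-\epsilon}.
\]
Note that $\rho\ge\mu_s\ge1$ and $\rho\ge y$.

The functions $f_1(t)=\min(\chi_s(t),b)$ and $f_2(t)=\rho\min(t,x)$ both have mean $y$ under $\PP$. The ratio $f_1(t)/t$ is nonincreasing, and $f_1\le b\le f_2$ for $t\ge x$. So $f_1-f_2$ is first nonnegative and then nonpositive. Since $f_1+f_2$ is nondecreasing, $\E f_1^2\le\E f_2^2$. Put $\delta=\epsilon(x-1+\epsilon)\ge0$, so that $v(x)=(1-\epsilon)^2-2\delta$. Then
\[
\Var_s\big(\min(T,b)\big)\le\rho^2v(x)=y^2-2\rho^2\delta\le y^2-2y\delta .
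\]
Hence $y\ge2\delta$ and $\sd_s(\min(T,b))\le y-\delta<\mu_s-x\epsilon$. By Cauchy--Schwarz and \eqref{eq:sd},
\[
y'(s)=\Cov_s\big(\min(T,b),g(T)\big)<\eta\mu_s(\mu_s-x\epsilon)=\bar y'(s).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gap}
For $t\ge\log2$, we have $\E[h(t)-h(T)\mid T\le t]\le\theta\max(2,t)$.
\end{lemma}

\begin{proof}
Let $D=(h(t)-h(T))_+$ and $D_0=(t-T)_+$, so that $\sd(D)\le\theta$ and $\Var D_0=v(t)$. On $\{T<t\}$, both $D/D_0$ and $D_0$ are nonincreasing in $T$. They are therefore nonnegatively correlated under the probability measure proportional to $D_0\,d\PP$, which says that $\E[DD_0]\ge\E D\,\E D_0^2/\E D_0$. Hence
\[
\theta\sqrt{v(t)}\ge\Cov(D,D_0)\ge\frac{\E D}{\E D_0}\,v(t).
\]
Thus $\E[D\mid T\le t]\le\theta N(t)/\sqrt{v(t)}$, where $N(t)=\E D_0/F(t)=t/F(t)-1$. The function $N(t)=\frac t2+\frac t2\coth\frac t2-1$ is convex and vanishes at $0$. It remains to show that $N^2\le\max(4,t^2)\,v$.

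Since $v'=2e^{-t}FN$, we have $(4v-N^2)'=2N(4e^{-t}F-N')$, and the last factor is decreasing for $t\ge\log2$. So the minimum of $4v-N^2$ on $[\log2,2]$ is at an endpoint. At $t=\log2$ we have $N^2<0.15<0.22<4v$, and at $t=2$ we have $N^2<1.73<1.76<4v$.

For $t\ge2$, the inequality $N^2\le t^2v$ is equivalent to
\[
(t-N)(1+N/t)\ge2t^2e^{-t}+te^{-2t}.
\]
This holds at $t=2$, and the right side is decreasing thereafter. The left side is increasing, because $t-N=1-t/(e^t-1)$ and $N/t$ are positive and increasing.
\end{proof}

The last supporting result concerns the ball.

\begin{lemma}\label{lem:ball}
Let $X$ be uniform on the unit ball, and let $k\to\infty$ with $\alpha_k=1/(2k\sigma^2)\to\alpha<1$. Then, for fixed $\ell$ and $m$,
\[
k\big(\dAI(\infty,\ell)-\dIP(m)\big)\longrightarrow H_m-\frac{H_\ell}{1-\alpha}.
\]
\end{lemma}

\begin{proof}
Here $q(t)=e^{-t/k}$ and $h'(t)=\alpha_ke^{-2t/k}\le\alpha_k$. Comparing likelihood ratios gives
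\begin{equation}\label{eq:dom}
\hF(t)\ge F\big((1-\alpha_k)t\big)\qquad\text{whenever }\alpha_k<1 .
\end{equation}
Also $h(t)-h(0)\to\alpha t$, so $\hF(t)\to F((1-\alpha)t)$ by dominated convergence. Finally, $k|q'|\le1$ and $k|q'|\to1$. We may pass to the limit in \eqref{eq:diff}, since \eqref{eq:dom} supplies an integrable bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For part (a), fix $m\ge2$ and write $H=H_m$. We must show that $\theta\le1-1/H$ implies $m^*\le m$. Since $m^*$ is nondecreasing in $\lambda$, we may assume that $\theta=1-1/H$. In particular, $\theta\ge1/3$. Put $\Delta=\hF-F^m$. By Lemma \ref{lem:limit} and \eqref{eq:diff}, it suffices to prove that
\[
\int_0^\infty|q'|\Delta\ge0 .
\]

Let $K=He^{2\theta}$. Two estimates will be used:
\begin{equation}\label{eq:K}
\frac{e^{-3\theta}}Z\ge\frac1K,\qquad\theta^2K\le\frac{10^{m-2}}3 .
\end{equation}
The first is Lemma \ref{lem:tilt}(a). For the second, $\theta^2K$ equals $e^{2/3}/6$ when $m=2$, is at most $e/2$ when $m=3$, and is at most $e^2m$ when $m\ge4$.

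Define
\[
t_1=\inf\{t>0:h(t)\ge-3\theta\},\qquad u=F(t_1),\qquad t_2=\frac{\log m}\theta .
\]
Cantelli's inequality gives $u\le1/10$, so $t_1\le u/0.9<\log2$. Also $t_2\ge2$. Indeed, $t_2=3\log2$ when $m=2$, and in general $H-1\le\log m$ gives $t_2\ge1+\log m$.

\medskip\noindent\emph{Step 1: $\int_0^{t_1}|q'|\Delta\ge0$.}
Assume $t_1>0$. On $(0,t_1]$, change variables to $x=-h(t)-3\theta\ge0$. Let $t=\tau(x)$ be the inverse map, extended by zero if the range of $x$ is bounded. The function $\tau$ is convex on $[0,\infty)$ and decreases to zero. So there is a nonnegative measure $\nu$ on $(0,\infty)$ such that
\[
-\tau'(x)=\nu((x,\infty))\ \text{ a.e.},\qquad\tau(x)=\int(L-x)_+\,\nu(dL).
\]
Put $\omega(L)=\int_0^L(1+x)^2dx=L(L^2+3L+3)/3$. On $(0,t_1]$ we have $e^{-t}\ge0.9$ and $|h|\ge1+x$. Therefore
\begin{equation}\label{eq:mix}
\theta^2\ge0.9\int\omega\,d\nu,\qquad\hF(\tau(x))\ge\frac{0.9}K\int(e^{-x}-e^{-L})_+\,\nu(dL).
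\end{equation}
By Cauchy--Schwarz and the first of these bounds,
\begin{equation}\label{eq:cs}
F(\tau(x))^m\le10^{2-m}\tau(x)^2\le\frac{10^{2-m}\theta^2}{0.9}\int\frac{(L-x)_+^2}{\omega(L)}\,\nu(dL).
\end{equation}

We compare the two integrands for each $L$. For $0<a\le L$,
\begin{align*}
\int_0^a\frac{(L-x)^2}{\omega(L)}\,dx&\le\frac3{L^2+3L+3}\int_0^a(L-x)\,dx,\\
\int_0^a(e^{-x}-e^{-L})\,dx&\ge\frac2{L^2+2L+2}\int_0^a(L-x)\,dx .
\end{align*}
The first line uses $L-x\le L$. For the second, $(e^{-x}-e^{-L})/(L-x)$ is decreasing in $x$, so the ratio of the two integrals is smallest at $a=L$. There it equals $2(1-(1+L)e^{-L})/L^2$, and $e^L\ge1+L+L^2/2$ gives the bound.

The first left-hand side is thus at most $3/2$ times the second. Combining this with \eqref{eq:mix}, \eqref{eq:cs} and \eqref{eq:K}, we obtain for every $a>0$
\[
\int_0^aF(\tau(x))^m\,dx\le\frac32\cdot\frac{10^{2-m}\theta^2K}{0.81}\int_0^a\hF(\tau(x))\,dx\le\int_0^a\hF(\tau(x))\,dx .
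\]
Finally, $|q'|=h'/(2\lambda q)$, so
\[
\int_0^{t_1}|q'|\Delta\,dt=\int_0^\infty\frac{\Delta(\tau(x))}{2\lambda q(\tau(x))}\,dx,
\]
where the weight $1/q(\tau(x))$ is taken to be zero when $\tau(x)=0$. This weight is nonincreasing in $x$, and Lemma \ref{lem:hardy} completes the step.

\medskip\noindent\emph{Step 2: $\Delta(t)\ge0$ for $t_1<t\le\log2$.}
Since $h(T)$ has mean zero, Cauchy--Schwarz gives
\begin{equation}\label{eq:low}
\E[h(T)\mid T\le t]\ge-\theta(e^t-1)^{-1/2}\qquad\text{for all }t>0 .
\end{equation}
Let $z=(e^t-1)^{-1/2}\ge1$, so that $F(t)=1/(1+z^2)$.

Suppose first that $z\le10$. Jensen's inequality and Lemma \ref{lem:tilt}(a) give $\hF(t)\ge F(t)e^{-\theta(z-1)}/H$. Since $\theta\le(m-1)/3$ and $\log H\le(m-1)/2$, it suffices that
\[
\frac{z-1}3+\frac12\le\log(1+z^2).
\]
This holds at $z=1$ and at $z=10$, and the right side is concave in between.

Suppose next that $z>10$, so $t<0.01$. Put $y=\theta\sqrt{2/t}>4.7$. By \eqref{eq:low}, $h(t/2)\ge-y$. Also $h(t)\ge-3\theta$, so concavity gives $h(t-xt/2)\ge-3\theta-xy$ for $0\le x\le1$. Integrating over $[t/2,t]$ and using \eqref{eq:K},
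\[
\hF(t)\ge\frac{e^{-t}}K\cdot\frac t2\cdot\frac{1-e^{-y}}y\ge\frac{0.98\,t^{3/2}}{2\sqrt2\,\theta K}\ge\frac{t^{3/2}}{3\cdot10^{m-2}}\ge t^m\ge F(t)^m .
\]
Here we used $\theta K\le3\theta^2K\le10^{m-2}$ and $t^{m-3/2}\le10^{3-2m}$.

\medskip\noindent\emph{Step 3: $\hF/F^m$ is nonincreasing on $[\log2,t_2]$.}
On this interval, Jensen's inequality and Lemma \ref{lem:gap} give
\[
\frac{(\log\hF)'(t)}{(\log F)'(t)}=\frac{e^{h(t)}}{\E[e^{h(T)}\mid T\le t]}\le e^{\theta\max(2,t)}\le e^{\theta t_2}=m .
\]

\medskip\noindent\emph{Step 4: $\int_{t_1}^t\Delta\ge0$ for $t\ge t_2$.}
Given $T>t_1$, the variable $T-t_1$ is standard exponential, and
\[
\Var\big(h(T)\mid T>t_1\big)\le\frac{\theta^2-9\theta^2u}{1-u}\le\theta^2(1-4u)^2 .
\]
Apply Lemma \ref{lem:tilt}(c) to the centered version of $h(t_1+\cdot)$, with $\eta=\theta(1-4u)$ and $b=t-t_1$. With $\mu=1/(1-\eta)=H/(1+4u(H-1))$, it yields
\[
\int_{t_1}^t(1-\hF)\le\hE\big[\min(T-t_1,b)\mid T>t_1\big]\le\mu-e^{-b/\mu}.
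\]
Since $H\ge3/2$ and $u\le1/10$,
\[
H-\mu=H\,\frac{4u(H-1)}{1+4u(H-1)}\ge\frac{3u}{1+2u}\ge\frac52u\ge2t_1 .
\]
On $[1,\infty)$, the function $r\mapsto r-e^{-b/r}$ has derivative at least $1-1/e>1/2$. Hence
\[
\int_{t_1}^t(1-\hF)\le H-t_1-e^{-b/H}.
\]
On the other hand, $1-F(y)^m\le\min(1,me^{-y})$ and $m\le e^{\theta t}$, so
\[
\int_{t_1}^t(1-F^m)\ge H-t_1-me^{-t}\ge H-t_1-e^{-t/H}\ge H-t_1-e^{-b/H}.
\]
Subtracting proves the step.

\medskip\noindent\emph{Step 5: Conclusion.}
Let $J(t)=\int_{t_1}^t\Delta$. By Steps 2 and 3, $\Delta$ changes sign at most once on $(t_1,t_2]$, and only from positive to negative. So the minimum of $J$ on $[t_1,t_2]$ is at an endpoint. Since $J(t_1)=0$, Step 4 shows that $J\ge0$ on all of $[t_1,\infty)$. The function $|q'|$ is nonincreasing, so Lemma \ref{lem:hardy} gives $\int_{t_1}^\infty|q'|\Delta\ge0$. Adding Step 1 proves part (a).

\medskip
For part (b), note that \eqref{eq:ball} gives $1/(2k\sigma^2)\to\theta$. If $\theta<1$, apply Lemma \ref{lem:ball} with $\ell=1$ and $m=M(\theta)-1$. The limit is negative, so $m^*\ge M(\theta)$ for large $k$, and part (a) gives equality. The case $\theta\ge1$ follows because $m^*$ is nondecreasing in $\lambda$ and $M(\theta')\to\infty$ as $\theta'\uparrow1$. \qed

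\subsection{Proof of Proposition \ref{prop:conv}}

I use the following inequalities of \citet{CW}. If $X$ is log-concave and $P$ is a polynomial of degree at most two with $\E P(X)^2=1$, then
\begin{equation}\label{eq:CW}
\E P(X)^4\le C,\qquad\PP(|P(X)|\le\epsilon)\le C\sqrt\epsilon\quad\text{for all }\epsilon>0 .
\end{equation}
For fixed $t$, the variable $h(T)-h(t)$ is a quadratic polynomial in $X$ with second moment at least $\theta^2$. It lies in $[0,h(t+1)-h(t)]$ with probability $(1-1/e)e^{-t}$. Hence
\begin{equation}\label{eq:spread}
h(t+1)-h(t)\ge c\,\theta e^{-2t}.
\end{equation}

As $m\to\infty$, $\dIP(m)\to q(\infty)<\hE R$, so $m^*$ is finite. Let $H=H_{m^*}$. By Jensen's inequality,
\[
q(H)\le\dIP(m^*)\le\hE R\le(\hE R^2)^{1/2},
\]
and so $h(H)\ge\hE h(T)$. Convexity of $s\mapsto\log\E e^{sh(T)}$ gives $\hE h(T)\ge\log Z$. Restricting the integral that defines $Z$ to $\{T>H+1\}$ gives $\log Z\ge h(H+1)-(H+1)$. Thus $h(H+1)-h(H)\le H+1$. Now use \eqref{eq:spread}, $H\le1+\log m^*$ and $m^*\ge2$. \qed

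\subsection{Proof of Corollary \ref{cor:eff}}

Theorem 1.2 of \citet{Letwin} states that if $Y$ is log-concave with mean zero and identity covariance, then $\Var\langle QY,Y\rangle\le8\tr Q^2$ for every symmetric matrix $Q$. Take $Y=\Sigma^{-1/2}X$ and $Q=\Sigma$. Since $\tr\Sigma\le1$, we get $\Var(R^2)\le8/k_{\rm eff}\le16\sigma^4/9$. So $\theta\le1/3$, and Theorem \ref{thm:main} applies.

In the Gaussian example, $\lambda=\sqrt k$ and $\hE R=(1+2\lambda/k)^{-1/2}\E R$. Since $\E R\to1$, it follows that $\E R-\dAI(\infty)\sim k^{-1/2}$. The Gaussian Poincar\'e inequality gives $\Var R\le1/k$, so
\[
\E R-\dIP(2)=\tfrac12\E\big|\|X_1\|-\|X_2\|\big|\le(2k)^{-1/2}.
\]
Hence $\dAI(\infty)<\dIP(2)$ for large $k$. \qed

\subsection{Proof of Theorem \ref{thm:ball}}

Write $A=1/(2\sigma^2)$. Under $\hE$, the distance $R$ has density proportional to $r^{k-1}e^{-Ar^2/2}$ on $(0,1)$. As $A$ runs from $0$ to $\infty$, its mean decreases continuously and strictly from $k/(k+1)$ to $0$. So there is a unique value $A_k$ at which
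\[
\hE R=\dIP(2)=\int_0^1(1-r^k)^2dr=\frac{2k^2}{(k+1)(2k+1)} .
\]
By Lemma \ref{lem:limit}, $m^*=2$ if and only if $A\le A_k$. From now on let $A=A_k$, and define $e_k=3A-k-20/3$.

For any polynomial $\phi$ with $\phi(1)=0$, integration by parts gives
\begin{equation}\label{eq:ibp}
\hE\big[(k-AR^2)\phi(R)+R\phi'(R)\big]=0 .
\end{equation}
Let $\tE$ denote expectation under the density proportional to $(1-r)r^{k-1}e^{-Ar^2/2}$. Taking $\phi=1-r$ in \eqref{eq:ibp} yields
\[
\beta:=A\,\tE R^2=k+1-\frac1{1-\hE R}=\frac{k(k+1)}{3k+1}=\frac k3+\frac29-\frac2{9(3k+1)} .
\]
With $\delta=A-\beta$, we therefore have
\begin{equation}\label{eq:ek}
e_k=3(\delta-2)-\frac2{3(3k+1)} .
\end{equation}
Taking $\phi=(1-r)(1-r^2)$ yields $\tE[(k-AR^2)(1-R^2)]=\tE[R+3R^2]$. Let $V$ be the variance of $AR^2$ under $\tE$. Multiplying by $A$, we obtain
\begin{equation}\label{eq:id}
(k-\beta)\delta+V=3\beta+A\,\tE R,\qquad\text{where}\quad\beta\le A\,\tE R\le\sqrt{A\beta}\le\beta+\frac\delta2 .
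\end{equation}

\emph{Upper bound.} For $k\ge2$, \eqref{eq:id} and $\beta\le k/3+2/9$ give
\[
\delta\le\frac{4\beta}{k-\beta-1/2}\le2+\frac{7/2}{k-13/12}\le2+\frac8k,
\]
so $e_k\le24/k$. For $k=1$ we have $\beta=1/2$, and \eqref{eq:id} gives $A/2-\sqrt{A/2}\le7/4$. Thus $A<8$ and $e_1<17$.

\emph{Lower bound.} Under $\tE$, the distance $R$ is stochastically smaller than a $\mathrm{Beta}(k,2)$ variable. Hence $\tE R^2\le\frac{k(k+1)}{(k+2)(k+3)}$, and
\[
A\ge\frac{(k+2)(k+3)}{3k+1}\ge\frac k3+\frac{14}9 .
\]
So $e_k\ge-2$, which suffices for $k\le25$.

Let $k\ge26$, and suppose $e_k<0$. Then $j=k-A>2k/3-20/9>0$. Since $r^Ae^{-Ar^2/2}$ increases on $(0,1)$, under $\tE$ the distance $R$ is stochastically larger than a $\mathrm{Beta}(j,2)$ variable. Therefore
\[
V\le4A^2\,\tE(1-R)^2\le\frac{24A^2}{(j+2)(j+3)}\le\frac{54A^2}{k^2}\le6\Big(1+\frac{20}{3k}\Big)^2\le10 .
\]
Since $k-\beta=2k^2/(3k+1)$, \eqref{eq:id} gives $\delta\ge(4\beta-10)/(k-\beta)\ge2-16/k$. By \eqref{eq:ek}, $e_k\ge-50/k$. \qed

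\subsection{Proof of Proposition \ref{prop:phase}}

Part (1) follows from Lemma \ref{lem:ball} and Theorem \ref{thm:main}(a), since $\theta\le\alpha$ by \eqref{eq:ball}. For the other parts, note that
\[
\dIP(m)=\E e^{-T^{(m)}/k}=\prod_{j=1}^m\Big(1+\frac1{jk}\Big)^{-1}.
\]
So $-k\log\dIP(m)=\log m+O(1)$, uniformly in $m$ and $k$. By Lemma \ref{lem:limit},
\[
\log m^*=-k\log\hE R+O(1).
\]

If $\alpha=1$, then under $\hE$ the variable $Y=T/\sqrt k$ has density proportional to $\exp(-\frac k2\varphi(2y/\sqrt k))$, where $\varphi(x)=e^{-x}-1+x$. The ratio $\varphi(x)/x^2$ decreases from $1/2$, so these functions decrease to $e^{-y^2}$ as $k$ grows. Hence $\hE Y\to1/\sqrt\pi$, and $\hE Y^2$ stays bounded. It follows that $-k\log\hE e^{-Y/\sqrt k}\sim\sqrt{k/\pi}$.

If $\alpha>1$, the density of $R$ under $\hE$ is proportional to $r^{-1}\exp(k(\log r-\alpha r^2/2))$ on $(0,1)$. It concentrates at the unique maximizer $\alpha^{-1/2}$ of the exponent, so $\hE R\to\alpha^{-1/2}$. \qed

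\section{Proofs of Results in Section \ref{sec:short}}

Let $W=e^{h(T)}/Z$.

\subsection{Proof of Theorem \ref{thm:short}(a)}

The case $n=\ell$ is trivial. Otherwise, condition on the $(\ell+1)$st smallest signal $s$, as in Lemma \ref{lem:limit}. The shortlisted candidates are independent, and the density of each relative to the population is a nonincreasing function of $\|x\|$. The total variation distance of each from the population is therefore $\sup(G_s-G)$. By \eqref{eq:sandwich} and Lemma \ref{lem:tilt}(b),
\[
\sup(G_s-G)\le\sup(\hG-G)\le\tfrac12\E|W-1|\le\theta .
\]
Sum over the $\ell$ candidates and average over $s$. \qed

\subsection{Proof of Theorem \ref{thm:short}(b)}

Take $c_0\le1/16$, and let
\[
B=\dIP(\ell)-\dIP(\ell+1)=\int_0^\infty|q'|F^\ell e^{-t}\,dt
\]
be the gain from one more meeting. By \eqref{eq:diff}, the gain from the platform satisfies
\[
\dIP(\ell)-\dAI(\infty,\ell)\le\ell\int_0^\infty|q'|F^{\ell-1}(F-\hF).
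\]
I will show that the last integral is at most $C\theta H_{\ell+1}B$. For $c_0\le1/C$, this gives $\dIP(\ell+1)\le\dAI(\infty,\ell)$, and Lemma \ref{lem:limit} completes the proof. Chebyshev's inequality and the monotonicity of $h$ give $|h(1/2)|\le2\theta$ and $|h(1)|\le2\theta$.

\emph{Scores below one.} By Cauchy--Schwarz and Lemma \ref{lem:tilt}(b), $F-\hF\le2\theta\sqrt F$. The fourth-moment bound in \eqref{eq:CW} gives
\[
\int_0^1h'\sqrt F=\int_{-\infty}^{h(1)}\sqrt{\PP(h(T)\le y)}\,dy\le C\theta,
\]
while \eqref{eq:spread} gives $\int_1^2h'\ge c\,\theta$. Since $|q'|=h'/(2\lambda q)$ and $q$ is decreasing, $\int_0^1|q'|\sqrt F\le C\int_1^2|q'|$. Hence
\[
\int_0^1|q'|F^{\ell-1}(F-\hF)\le C\theta F(1)^{\ell-1}\int_1^2|q'|\le C\theta B .
\]

\emph{Scores above one.} For $t\ge1$, concavity gives $h(t)\le8\theta t$. Since $Z\ge1$,
\[
F(t)-\hF(t)=\E\big[(W-1)\mathbf 1\{T>t\}\big]\le e^{-t}\psi(t),\qquad\psi(t)=\frac{e^{8\theta t}}{1-8\theta}-1 .
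\]
The density of $T^{(\ell+1)}$ is proportional to $F^\ell e^{-t}$. Under this density, the increasing function $\psi$ and the nonincreasing function $|q'|$ are nonpositively correlated. Since $\psi>0$ and $F(1)>1/2$,
\[
\int_1^\infty|q'|F^{\ell-1}(F-\hF)\le2\int_0^\infty|q'|F^\ell e^{-t}\psi\,dt\le2B\,\E\psi(T^{(\ell+1)}).
\]
Finally, because $\theta H_{\ell+1}\le1/16$,
\[
\E\psi(T^{(\ell+1)})=\frac1{1-8\theta}\prod_{j=1}^{\ell+1}\frac1{1-8\theta/j}-1\le e^{32\theta H_{\ell+1}}-1\le C\theta H_{\ell+1}.
\]
Adding the two ranges gives the required bound. \qed

\subsection{Proof of Theorem \ref{thm:short}(c)}

Suppose $\gamma=1-\alpha\ge H_\ell/H_m$, and let $f(t)=F(\gamma t)^\ell-F(t)^m$. Then $f$ has the sign of $\Phi(t)=\ell\log F(\gamma t)-m\log F(t)$. We have $\Phi(0+)=\infty$ and $\Phi(\infty)=0$. Moreover,
\[
(e^t-1)\Phi'(t)=\ell\gamma\,\frac{e^t-1}{e^{\gamma t}-1}-m
\]
increases from $\ell-m<0$ to $\infty$. So $\Phi$ first falls and then rises to zero, and $f$ is first positive and then negative. Since $\int_0^\infty f=H_m-H_\ell/\gamma\ge0$, every partial integral $\int_0^tf$ is nonnegative. By \eqref{eq:diff}, \eqref{eq:dom} and Lemma \ref{lem:hardy}, $\dIP(m)\le\dAI(\infty,\ell)$. Lemma \ref{lem:limit} now gives the first claim.

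If $1-H_\ell/H_m<\alpha<1$, the reversal follows from Lemmas \ref{lem:ball} and \ref{lem:limit}. It extends to $\alpha\ge1$ because $\hG$ is nondecreasing in $\lambda$. \qed

\section{Additional Results}

\subsection{Populations That Are Not Log-Concave}\label{app:counter}

Fix $\theta>0$. Let $R=2$ with probability $p$ and $R=1$ otherwise, and choose $\sigma$ so that the resolution is $\theta$. This means that $3\lambda=\theta/\sqrt{p(1-p)}$. Then
\[
\dAI(\infty)-1\le\frac p{1-p}\,e^{-\theta/\sqrt p},\qquad\dIP(m)-1=p^m .
\]
By Lemma \ref{lem:limit}, $m^*\to\infty$ as $p\to0$.

\subsection{General Representation Errors}\label{app:noise}

\begin{proposition}
Let $X$ be log-concave and rotation invariant. Suppose the platform observes, independently for each candidate, a signal whose likelihood $p(s\mid x)$ is positive and twice continuously differentiable in $x$, with
\[
-\frac1k\sum_{j=1}^k\frac{\partial^2}{\partial x_j^2}\log p(s\mid x)\le\frac1{2\sigma^2}\qquad\text{for all }s\text{ and }x .
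\]
Then, under any rule for selecting $\ell$ of $n$ candidates from their signals, the best selected candidate has expected distance at least the Gaussian benchmark $\dAI(\infty,\ell)$.
\end{proposition}

\begin{proof}
The function $\lambda\|x\|^2+\log p(s\mid x)$ is subharmonic, and hence so is its exponential. The average of this exponential over the sphere of radius $r$ is therefore nondecreasing in $r$. By rotation invariance, that average is proportional to the density of the posterior law of $R$ with respect to $\hG$. Given the signals, the distances are thus independent, with survival functions at least $1-\hG$.
\end{proof}

With a value of $\sigma$ that does not depend on $k$, the condition covers additive errors whose coordinates are independent draws from a fixed logistic or Student distribution. It also covers an additive Gaussian error with any covariance $\Gamma$ such that $\tr\Gamma^{-1}\le k/(2\sigma^2)$.

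\end{document}
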